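\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def\e{{\varepsilon}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Fill}{FillRad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\VR}{VR}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}

\newenvironment{proof}[1][Proof]{\noindent\textsl{#1:} }{\hfill $\Box$\bigskip}

\begin{document}

\title{How soon can a cycle bound?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By an argument of Gromov, a non-zero $k$-dimensional homology class of a closed Riemannian or Finsler manifold $M$ has filling radius at least $\inj(M)/(k+2)$.
We show that the constant $1/(k+2)$ is best possible for Riemannian manifolds, for every $k\geq 1$. In particular, no bound independent of $k$ exists.
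For Finsler manifolds the constant is best possible even among fundamental classes; the corresponding Riemannian question remains open.
The main step is that every closed reversible Finsler manifold embeds, with arbitrarily small error in distances, as a retract of a closed Riemannian manifold whose injectivity radius is almost as large.
We conclude with consequences for Vietoris--Rips complexes and the Gromov--Hausdorff distance.
\end{abstract}

{\small {\bf Math. Subj. Classification (2020):} 53C23, 53C22, 53C60, 55N31}


\section{Introduction}

Our manifolds are smooth, connected and closed. Our Finsler metrics are smooth, reversible and strongly convex, and they include the Riemannian ones.

Let $M$ be a Finsler manifold with distance $d$. Its {\it injectivity radius} $\inj(M)$ is the largest $\ell$ such that all geodesics of length $\ell$ are shortest paths.
The map $x\mapsto d(x,\cdot)$ embeds $M$ isometrically in $L^\infty(M)$, and we write $U_\rho(M)$ for the open $\rho$-neighbourhood of the image.
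The {\it filling radius} of a class $\alpha\in H_k(M)$ is
$$\Fill(\alpha)=\inf\{\rho>0:\ \alpha \mbox{ vanishes in } H_k(U_\rho(M))\}.$$
For the fundamental class, taken over $\Z$ if $M$ is orientable and over $\Z_2$ otherwise, this number is denoted by $\Fill(M)$.

The filling radius was introduced by M. Gromov \cite{Gr}, who bounded it from above by volume and from below by the injectivity radius, with no assumption on curvature. His method of geodesic cones gives
\begin{equation}
\label{gromov}
\Fill(\alpha)\geq \frac{\inj(M)}{k+2}\qquad\mbox{for } 0\neq\alpha\in H_k(M).
\end{equation}
For the fundamental class with this constant, see Lemma A.10 in \cite{WXYZ}, a paper relating the filling radius to positive scalar curvature.

Equality holds in (\ref{gromov}) for the circle. In higher dimensions, the familiar examples suggest that the factor $k+2$ is only a loss caused by repeated coning.
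M. Katz \cite{Ka} computed the filling radii of round spheres and real projective spaces; the ratio $\Fill/\inj$ exceeds $1/4$ for the former and equals $1/3$ for the latter.
Under an upper curvature bound there are estimates which do not involve the dimension, see \cite{GP}, \cite{CG}.
As far as we know, the best constant in (\ref{gromov}) had not been found for any $k\geq2$, and it was not known whether it has to depend on $k$.

Our main result, Theorem \ref{main}, states that $1/(k+2)$ is the best constant for Riemannian manifolds, for every $k$. It rests on two constructions.

Theorem \ref{sphere} provides Finsler metrics on $S^n$ whose filling radius is arbitrarily close to $\inj/(n+2)$. Theorem \ref{lower} shows that no other $n$-manifold can carry such metrics.

Theorem \ref{real} transfers Finsler examples to Riemannian geometry. Riemannian approximations of a Finsler distance on the same manifold are well known, see for instance \cite{BBF}, but they oscillate on a small scale and give no control of the injectivity radius. We add dimensions instead, and we keep that control.
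The mechanism is a version of the convexity used by R. Bishop and B. O'Neill \cite{BO} for warped products. A related phenomenon is B. Kleiner's unpublished example, mentioned in \cite{IK}, of the failure of the flat torus theorem in the absence of conjugate points.

Because of the added dimensions, our Riemannian classes are not fundamental classes. We do not decide whether (\ref{gromov}) can be improved for a Riemannian manifold when $k=\dim M$.

As an application, the theorem of J.-C. Hausmann \cite{Ha} on Vietoris--Rips complexes at small scales does not extend to any fixed fraction of the injectivity radius (Corollary \ref{rips}).


\section{Preliminaries}
\label{prelim}

Homology is taken with coefficients in any fixed non-zero commutative ring. A {\it segment} is a shortest path. Two points at distance less than $\inj(M)$ are joined by a unique segment, which depends continuously on them.

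We use the following classical facts of Riemannian geometry, see \cite{CE}.
If no geodesic shorter than $L$ has conjugate endpoints, and no geodesic loop is shorter than $2L$, then $\inj\geq L$ (Klingenberg).
The second variation of the length of a geodesic with fixed ends depends only on the normal part of the variation field. It is negative for some field if an interior point is conjugate to the initial point (Jacobi).
Along a geodesic on which the sectional curvatures are less than $\pi^2/L^2$, conjugate points are more than $L$ apart.

Let $\nu$ be a probability measure on the unit sphere $S^n\subset\R^{n+1}$ which vanishes on every great hypersphere. Then
$$d_\nu(x,y)=\nu\{a\in S^n:\ \langle a,x\rangle\langle a,y\rangle<0\}$$
is a continuous pseudometric on $S^n$. The next lemma is Busemann's construction of projective metrics, see \cite{Po}, \cite{AF}.

\begin{lm}
\label{crofton}
If $n\geq2$ and $\nu$ has a smooth positive density, then $d_\nu$ is the distance of a Finsler metric whose geodesics are the great circles. Its injectivity radius and its diameter equal $1$.
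\end{lm}

\begin{proof}
We may take the density $g$ even. Put
$$F(x,v)=\int_{S^n\cap x^\perp}|\langle a,v\rangle|\,g(a)\,da .$$
This function is smooth for $v\neq0$. At a Euclidean unit vector $v$, its Hessian in $v$ is $2\int a\otimes a\; g(a)\,da$, the integral being taken over $S^n\cap x^\perp\cap v^\perp$. This is positive definite on $x^\perp\cap v^\perp$, so $F$ is a Finsler metric.

By the area formula, the $F$-length of a curve is the $\nu$-average of the number of its intersections with $a^\perp$. It is therefore at least the $d_\nu$-distance between its ends, with equality for arcs contained in half of a great circle. Each such half has length $1$.
\end{proof}

Upper bounds for filling radii will come from the usual extension formula for Lipschitz functions.

\begin{lm}
\label{extend}
Let $D$ be a closed ball, with a continuous pseudometric $d$ for which every point is within $\rho$ of $\partial D$. Let $j:\partial D\to M$ be a continuous map with
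$$d_M(j(y),j(y'))\leq d(y,y')+\e\qquad\mbox{for all } y,y'\in\partial D.$$
Then $j$ is null-homotopic in $U_{\rho'}(M)$ for every $\rho'>\rho+\e$.
\end{lm}

\begin{proof}
Define $\Phi:D\to L^\infty(M)$ by
$$\Phi(u)(x)=\min_{y\in\partial D}\big(d(u,y)+d_M(j(y),x)\big).$$
This map is $1$-Lipschitz for $d$, hence continuous. On $\partial D$ it differs from $j$ by at most $\e$. So both $\Phi(D)$ and the linear homotopy from $j$ to $\Phi|_{\partial D}$ lie in $U_{\rho'}(M)$.
\end{proof}


\section{A lower bound}

We first recall the proof of (\ref{gromov}), because it also tells us where to look for extremal examples. The method is Gromov's \cite{Gr}.

\begin{lm}
\label{cone}
Let $P$ be a finite simplicial complex of dimension at most $k+1$. To each vertex $v$ assign a point $x_v\in M$, so that adjacent vertices receive points at distance at most $r$, where $(k+2)r<2\inj(M)$.
Then the assignment extends continuously to $\Psi:P\to M$. Moreover, if the points assigned to a simplex form a set of diameter $r'$, the image of that simplex lies within $(k+3)r'/2$ of each of them.
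\end{lm}

\begin{proof}
Order the vertices. We map each simplex, by induction on its dimension, to the cone of segments from its first vertex to the opposite face. At the same time we prove the following: if a point $x$ is within $r$ of all $x_v$ belonging to an $i$-simplex, then it is within $(i+2)r/2$ of every point in the image of that simplex.

This is clear for $i=0$. Assume it for some $i\leq k$, and take an $(i+1)$-simplex with first vertex $v$. Any point $u$ in the image of the opposite face satisfies $d(x_v,u)\leq(i+2)r/2<\inj(M)$, so the cone is well defined and continuous. For $u'$ on the segment from $x_v$ to $u$,
$$2d(x,u')\leq d(x,x_v)+d(x_v,u)+d(u,x)\leq (i+3)r.$$
This completes the induction. The same estimate, applied to a single simplex with $r'$ in place of $r$, gives the last assertion.
\end{proof}

\begin{thm}
\label{lower}
Let $M$ be a Finsler manifold of dimension $n$.

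i) Inequality (\ref{gromov}) holds for every $k\geq1$.

ii) If $n\geq2$ and $\Fill(M)<\inj(M)/(n+1)$, then $M$ is a homotopy sphere.
\end{thm}

\begin{proof}
Suppose that $\alpha\in H_k(M)$ vanishes in $U_\rho(M)$. There are a finite $(k+1)$-dimensional complex $P$, a $k$-dimensional subcomplex $P_0$, a map $\Phi:(P,P_0)\to(U_\rho(M),M)$, and a chain $c$ in $P$ with boundary in $P_0$, such that $\Phi_*[\partial c]=\alpha$.

Subdivide $P$ until the images of all simplices have diameter less than a small $\e$. For each vertex $v$ choose $x_v\in M$ within $\rho$ of $\Phi(v)$, taking $x_v=\Phi(v)$ on $P_0$. Adjacent vertices receive points at distance at most $2\rho+\e$.

If $(k+2)\rho<\inj(M)$, Lemma \ref{cone} gives $\Psi:P\to M$. On $P_0$, the maps $\Psi$ and $\Phi$ differ by $O(\e)$, so they are homotopic along segments. Hence $\alpha=[\partial\Psi_*c]=0$, which proves (i).

For (ii), take $\alpha=[M]$ and $(n+1)\rho<\inj(M)$. Lemma \ref{cone} now gives $\Psi$ on the $n$-skeleton of $P$. Thus $[M]$ is a linear combination of the classes $\Psi_*[\partial\Delta]$, where $\Delta$ runs over the $(n+1)$-simplices.
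A map from $S^n$ to a non-orientable $n$-manifold lifts to the orientation cover and has degree $0$ modulo $2$. So $M$ is orientable, and some map $S^n\to M$ has degree $1$. Such a map is surjective on the fundamental group and on homology.
\end{proof}


\section{Finsler spheres}
\label{finsler}

Here we show that (\ref{gromov}) is sharp for the fundamental classes of Finsler spheres.

Regard $x=(x_0,\dots,x_n)\in S^n$ as the polynomial $x(t)=\sum x_it^i$, and let $d(x,y)$ be the Lebesgue measure of
$$\{t\in[0,1]:\ x(t)y(t)<0\}.$$
This definition is compatible with the inclusion $S^n\subset S^{n+1}$. We have $d=d_\mu$, where $\mu$ is the image of Lebesgue measure under the radial projection of the curve $(1,t,\dots,t^n)$. A non-zero polynomial has finitely many roots, so $\mu$ vanishes on great hyperspheres.

The associated metric space consists of the functions with values $\pm1$ and at most $n$ changes of sign. It is familiar from the theorem of Hobby and Rice \cite{HR}. A count similar to the next one occurs in the study of regression depth \cite{RH}.

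\begin{lm}
\label{thin}
Every point of $S^{n+1}$ is at $d$-distance at most $1/(n+2)$ from $S^n$.
\end{lm}

\begin{proof}
Every sign pattern on $[0,1]$ with at most $n$ changes is the pattern of a polynomial of degree at most $n$. So we need only consider an $x\in S^{n+1}$ which changes sign exactly $n+1$ times in $(0,1)$. These changes divide $[0,1]$ into $n+2$ intervals, and one of them has length at most $1/(n+2)$. Reversing the sign on that interval leaves at most $n$ changes.
\end{proof}

\begin{lm}
\label{smooth}
For $n\geq2$, the pseudometric $d$ on $S^n$ is a uniform limit of the Finsler distances of Lemma \ref{crofton}.
\end{lm}

\begin{proof}
Take probability measures $\nu_i$ with smooth positive densities, converging weakly to $\mu$. As $d$ is continuous, it suffices to show that $d_{\nu_i}(x_i,y_i)\to d(x,y)$ whenever $x_i\to x$ and $y_i\to y$.

The set measured in the definition of $d_\mu(x,y)$ has its boundary in the $\mu$-null set $x^\perp\cup y^\perp$. Hence $d_{\nu_i}(x,y)\to d(x,y)$.
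Let $C$ be a closed neighbourhood of $x^\perp\cup y^\perp$. For large $i$,
$$|d_{\nu_i}(x_i,y_i)-d_{\nu_i}(x,y)|\leq\nu_i(C).$$
Finally, $\limsup\nu_i(C)\leq\mu(C)$, which can be made arbitrarily small.
\end{proof}

\begin{thm}
\label{sphere}
For every $n\geq2$ and $\e>0$ there is a Finsler metric on $S^n$, with injectivity radius and diameter $1$, such that
$$\frac1{n+2}\leq\Fill(S^n)\leq\frac1{n+2}+\e .$$
\end{thm}

\begin{proof}
Choose by Lemma \ref{smooth} a distance $d_\nu$ within $\e$ of $d$. Let $D$ be a hemisphere of $S^{n+1}$ bounded by $S^n$. The upper bound follows from Lemmas \ref{thin} and \ref{extend}, with $j$ the identity. The lower bound is Theorem \ref{lower}.
\end{proof}


\section{From Finsler to Riemannian metrics}
\label{riem}

This section is devoted to the following result.

\begin{thm}
\label{real}
Let $Y$ be a Finsler manifold, $0<L<\inj(Y)$ and $\e>0$. For some torus $T$, there is a Riemannian metric on $X=Y\times T$ with $\inj(X)\geq L$ and
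$$\big|d_X\big((y,0),(y',0)\big)-d_Y(y,y')\big|\leq\e\qquad\mbox{for all } y,y'\in Y.$$
\end{thm}

The point of $T$ will select a Riemannian metric on $Y$. Changing the selection near $0\in T$ costs almost nothing, so a curve can always use the metric most favourable to its direction. A convexity property prevents this freedom from creating conjugate points.

We write $\theta=(y,p)$ for points of $T^*Y$, and $H(\theta)$ for the square of the dual Finsler norm. The geodesics of $Y$ are the projections of the trajectories of the Hamiltonian $H/2$. A {\it cometric} is a smooth function on $T^*Y$ which is a positive definite quadratic form on each fibre. Subscripts $y,p,\theta,z,w$ denote derivatives.

\begin{lm}
\label{powers}
Away from the zero section, $H$ is a locally uniform limit, with all derivatives, of functions
\begin{equation}
\label{sum}
(Q_0^m+\dots+Q_N^m)^{1/m},
\end{equation}
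where $m\geq2$, $N\geq1$, and the $Q_i$ are cometrics.
\end{lm}

\begin{proof}
Give the Finsler unit spheres $\Sigma_y\subset T_yY$ a smooth family of positive densities, and put
$$I_m(y,p)=\int_{\Sigma_y}(p\cdot v)^{2m}\,dv .$$
If $H(y,p)=1$, the function $(p\cdot v)^2$ on $\Sigma_y$ has maximum $1$, attained at two points. Both are non-degenerate, by strong convexity. Laplace's method with parameters shows that $m^{(\dim Y-1)/2}I_m$ converges on $\{H=1\}$, with all derivatives, to a positive function. Therefore $I_m^{1/m}\to H$ with all derivatives.

Now fix $m$. Using local trivializations of the sphere bundle and a partition of unity of the form $\sum\varphi_i^{2m}=1$, write $I_m$ as a finite sum of integrals $\int(p\cdot Z_s(y))^{2m}ds$. Here the $Z_s$ are smooth vector fields on $Y$, depending smoothly on a point $s$ of a sphere. Replace the integrals by Riemann sums, and add a small cometric to each square $(p\cdot Z_s)^2$.
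\end{proof}

\begin{lm}
\label{param}
Let $H$ have the form (\ref{sum}). There are constants $A,R>0$ and smooth functions $h_0,\dots,h_N>0$ and $\lambda\geq1$ on $\R^N$ such that
$$b(\theta,z)=\sum h_i(z)Q_i(\theta),\qquad f(\theta,z)=\frac{\lambda(z)}{\sqrt{b(\theta,z)}}\quad(p\neq0)$$
have the following properties.

a) The $h_i$ equal $1$ for $|z|\geq R$.

b) $\lambda$ is convex, and $\lambda(z)=A(|z|-R-1)$ for $|z|\geq R+2$.

c) $f$ is convex in $z$, and $f_{zz}$ is positive definite for $|z|\leq R$.

d) $b/\lambda^2\leq H$, with equality at a single point $z_*(\theta)$ for $p\neq0$. This point depends smoothly on $\theta$, does not change when $p$ is rescaled, and satisfies $|z_*|\leq R-1$. Moreover, $\lambda=1$ near $z_*(\theta)$.
\end{lm}

\begin{proof}
Identify $\R^N$ with the hyperplane $z_0+\dots+z_N=1$ in $\R^{N+1}$, placing the origin at the barycentre of the standard simplex.
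Inside this simplex, the function $\sum z_i^{1-1/m}Q_i(\theta)$ has negative definite Hessian in $z$. By H\"older's inequality, its maximum is $H(\theta)$, attained at the point $z_*(\theta)$ with coordinates $Q_i^m/H^m$. By compactness and homogeneity, all these coordinates are at least some $2\kappa>0$.

Let $K$ be the set where all $z_i\geq\kappa$, and choose $R$ with $K\subset\{|z|\leq R-1\}$. Take positive smooth functions $h_i$ which equal $z_i^{1-1/m}$ near $K$ and satisfy (a).

For large $a$, the function $u=\sum e^{a(\kappa-z_i)}-1$ is negative at all points $z_*(\theta)$. It is positive outside the interior of $K$, and its Hessian is positive definite. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. Put $\lambda_0=e^{C\chi(u)}$ and consider
$$\log\big(\lambda_0/\sqrt b\big)=C\chi(u)-\tfrac12\log b .$$
On $K$, the first term is convex and the second has positive definite Hessian in $z$. On the rest of the ball $|z|\leq R$, the Hessian of $\chi(u)$ is uniformly positive definite, while that of $\log b$ is bounded uniformly in $\theta$. So for large $C$ the sum has positive definite Hessian on the whole ball, and the same is true of $\lambda_0/\sqrt b$.

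Take $A$ so large that $A(|z|-R-1)>\lambda_0+1$ near the sphere $|z|=R+2$. Let $\vartheta$ be a smooth convex function with $\vartheta(t)=|t|$ for $|t|\geq1$. The smoothed maximum $(s+t+\vartheta(s-t))/2$ is convex and non-decreasing in $s$ and $t$.
For $|z|\leq R+2$, let $\lambda$ be the smoothed maximum of $\lambda_0$ and $A(|z|-R-1)$; elsewhere, define it by the formula in (b). Then $\lambda$ is smooth and convex, $\lambda\geq1$, and $\lambda=\lambda_0$ for $|z|\leq R$.

For $|z|\geq R$ the function $b$ does not depend on $z$, so (c) holds. Finally, $z_*(\theta)$ is a non-degenerate critical point of the convex function $f(\theta,\cdot)$. It is therefore its only minimum point, which gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Fix $L_1$ with $L<L_1<\inj(Y)$. The metric of $Y$ has no conjugate points on geodesics of length at most $L_1$, and no geodesic loops of length at most $2L_1$. Both properties persist under $C^\infty$-small perturbations, by compactness and because very short loops are excluded uniformly. They are all that we shall use of $\inj(Y)$. By Lemma \ref{powers}, we may therefore assume that $H$ has the form (\ref{sum}), and apply Lemma \ref{param}.

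We construct a family of metrics depending on $\delta>0$, describe their geodesics as $\delta\to0$, and then exclude short loops and conjugate points. The constants below do not depend on $\delta$.

\medskip

{\it Step 1. The metric.}
Let $T=\R^N/\Lambda\Z^N$, with coordinate $w$ and dual coordinate $\omega$; we write $|w|$ for the distance to $0$. Fix a function $\sigma_1$ on $\R^N/\Z^N$, smooth and positive away from $0$, which equals $|w|$ for $|w|\leq1/4$. Then $\sigma(w)=\Lambda\sigma_1(w/\Lambda)$ satisfies $\Hess\sigma\geq-C\Lambda^{-2}\sigma$ away from $0$, where $C$ depends only on $\sigma_1$. Choose $\Lambda$ so large that
$$\Lambda/4>2L+1,\qquad 2C\Lambda^{-2}<\pi^2/L^2 .$$

We give $X$ the cometric
$$V+|\omega|^2,\qquad V=b/\lambda^2 .$$
For $|w|\leq\Lambda/4$, the functions $b$ and $\lambda$ are evaluated at $z=w/\delta$. For $|w|\geq1$, we put $b=\sum Q_i$ and $\lambda=A(\sigma(w)/\delta-R-1)$. For small $\delta$, the two definitions agree where both apply, and $\lambda\geq1$ everywhere.

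Since $V\leq H$, the projection $X\to Y$ does not increase lengths. Conversely, let $\theta(t)=(y(t),p(t))$ describe a unit speed segment of $Y$. By (d),
\begin{equation}
\label{env}
b=H,\qquad b_\theta=H_\theta\qquad\mbox{at } z=z_*(\theta).
\end{equation}
So $\dot y=b_p/2$ there, and $\dot y$ has length $1$ in the metric dual to $b(\cdot,z_*)$. The curve $(y(t),\delta z_*(\theta(t)))$ is thus longer than the segment by $O(\delta)$, and its ends are within $O(\delta)$ of $Y\times\{0\}$. This proves the assertion about distances, for small $\delta$.

In the rest of the proof we consider unit speed geodesics of $X$ of length $\ell\leq2L$. They satisfy
$$\dot y=\tfrac12V_p,\quad \dot p=-\tfrac12V_y,\quad \dot w=\omega,\quad\dot\omega=-\tfrac12V_w,\qquad V+|\omega|^2=1 .$$
If $p$ vanishes once, it vanishes identically. The $1$-Lipschitz projection $X\to T$ then maps the geodesic isometrically onto a segment, so the geodesic is itself a segment. From now on we assume $p\neq0$.

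Call the geodesic {\it inner} if it meets $\{|w|<1\}$, and {\it outer} otherwise. Inner geodesics stay in $\{|w|<\Lambda/4\}$.

\medskip

{\it Step 2. Projections of geodesics.}
Put $c=\sqrt{H(\theta(0))}$. Divide $p$ by $c$, keeping the notation $\theta=(y,p)$ for the result, and introduce the parameter $\tau\in[0,\tau_1]$ by $d\tau/dt=c/\lambda^2$. With primes denoting $d/d\tau$, we get
\begin{equation}
\label{slow}
y'=\tfrac12b_p,\qquad p'=-\tfrac12b_y,\qquad V=\frac{c^2b}{\lambda^2}\leq1,\qquad\frac{d\tau}{dt}\leq\frac1{\lambda\sqrt b}.
\end{equation}
The ratio $b/H$ lies between two positive constants, and the Poisson bracket of $b$ and $H$ is $O(H^{3/2})$. So $\log H(\theta)$ has bounded $t$-derivative. As $H(\theta(0))=1$, the curve $\theta$ stays in a fixed compact set disjoint from the zero section. In particular,
$$d\tau/dt=O(1/\lambda).$$
For outer geodesics, this gives $\tau_1=O(\delta)$.

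For inner geodesics, put $\xi=z-z_*(\theta)$ and $E=\min(1,|\xi|)$. We claim that
\begin{equation}
\label{small}
\int_0^{\tau_1}E\,d\tau\to0\qquad\mbox{as }\delta\to0,
\end{equation}
uniformly over all of them.

Let $\phi=\log f$ and $J=\sqrt{1+|\xi|^2}$. We have $\dot\omega=V\phi_z/\delta$ and $\dot\xi=\omega/\delta+O(1)$. The derivative of the map $\xi\mapsto\xi/J$ is symmetric, with eigenvalues between $J^{-3}$ and $1$. Hence
$$\frac d{dt}\,\frac{\omega\cdot\xi}{J}\ \geq\ \frac1\delta\left(V\,\frac{\phi_z\cdot\xi}{J}+\frac{|\omega|^2}{J^3}\right)-O(1).$$
By (c) and (d), $\phi_z\cdot\xi>0$ whenever $\xi\neq0$. So the bracket is non-negative. Since $V+|\omega|^2=1$, it has a positive lower bound where $\beta\leq|\xi|\leq1/\beta$, for any fixed $\beta\in(0,1)$.

The function $\omega\cdot\xi/J$ takes values in $[-1,1]$. The $t$-time spent in the range $\beta\leq|\xi|\leq1/\beta$ is therefore at most $C_\beta\delta$. Where $|\xi|<\beta$ we have $E<\beta$. Where $|\xi|>1/\beta$ we have $d\tau/dt=O(\beta)$, by (b). Thus the integral in (\ref{small}) is $O(C_\beta\delta+\beta)$, and the claim follows.

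By (\ref{env}) and (\ref{slow}), $\theta'$ differs from the Hamiltonian field of $H/2$ by $O(E)$. Gronwall's inequality and (\ref{small}) now show that {\sl $\theta(\tau)$ is uniformly $o(1)$-close to the unit speed Finsler trajectory starting at $\theta(0)$.} Moreover, $dt\geq\sqrt b\,d\tau$ and $b=H+O(E)$, so
\begin{equation}
\label{time}
\tau_1\leq\ell+o(1).
\end{equation}

\medskip

{\it Step 3. Loops.}
Suppose there are geodesic loops of length at most $2L$ for a sequence $\delta\to0$. Passing to a subsequence, we may assume that $\theta(0)$ and $\tau_1$ converge.

If $\lim\tau_1>0$, the loops are inner. By Step 2, their projections converge to a geodesic loop of $Y$ of length at most $2L$, which is impossible.

If $\tau_1\to0$, then $\theta(\tau)-\theta(0)\to0$ uniformly in a coordinate chart. As $p\cdot y'=b$, we get $p(0)\cdot y'=b+o(1)>0$. Hence $y(\tau_1)\neq y(0)$, again a contradiction.

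\medskip

{\it Step 4. Conjugate points.}
On $\{|w|\geq1\}$, the metric is a warped product $dw^2+\lambda^2g_0$, with $g_0$ a fixed metric on $Y$. For small $\delta$ we have there $\Hess\lambda\geq-2C\Lambda^{-2}\lambda$ and $1/\lambda=O(\delta)$. By the curvature formula of \cite{BO}, each sectional curvature is a convex combination of $0$, of eigenvalues of $-\Hess\lambda/\lambda$, and of a number $(K_0-|\nabla\lambda|^2)/\lambda^2$, where $K_0$ is a sectional curvature of $g_0$. All of these are less than $\pi^2/L^2$. So outer geodesics of length $L$ have no conjugate points.

Suppose now that, for a sequence $\delta\to0$, there are inner geodesics of length $L$ with negative second variation of length. We may assume that $\theta(0)$ converges. Fix $L_2\in(L,L_1)$, and let $\bar\theta(\tau)$, $0\leq\tau\leq L_2$, be the Finsler trajectory starting at the limit. Its projection is an embedded arc, so it lies in a coordinate chart of $Y$. By Step 2, for small $\delta$ we have $\tau_1<L_2$, and $y(\tau)$ lies in the same chart.

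Let $(\eta,\zeta)$ be the variation field in the coordinates $(y,z)$; it vanishes at both ends. Since $p\cdot y'=b>0$, we can add a tangential field so that
$$p\cdot\eta=0 .$$
For a covector field $q(\tau)$, to be chosen later, put
$$y_s=y+s\eta,\qquad p_s=p+sq,\qquad z_s=z+s\zeta,\qquad \Theta=(\eta,q).$$
The covector $p_s$ has norm $1/f_s$, where $f_s=f(y_s,p_s,z_s)$. So the vector $y_s'$ has norm at least $(p_s\cdot y_s')f_s$. Along the original geodesic, $(\omega,\sqrt V)$ is a unit vector and $\sqrt V=c/f_0$. By the Cauchy--Schwarz inequality, the length ${\cal L}(s)$ of the curve $(y_s,\delta z_s)$ satisfies
\begin{equation}
\label{calib}
{\cal L}(s)\ \geq\ \int_0^{\tau_1}\Big(\delta\,\omega\cdot z_s'+c\,(p_s\cdot y_s')\frac{f_s}{f_0}\Big)d\tau ,
\end{equation}
with equality for $s=0$. We may therefore compare second derivatives at $s=0$.

The first term under the integral is affine in $s$. From $p\cdot\eta=0$ we get $p\cdot\eta'=-p'\cdot\eta=b_y\eta/2$. Also $q\cdot y'=b_pq/2$ and $b_\theta=-2b\phi_\theta$. Hence
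$$p_s\cdot y_s'=b-s\,b\,\phi_\theta\Theta+s^2q\cdot\eta' .$$
Differentiating (\ref{calib}) twice now gives
\begin{equation}
\label{second}
\frac1c\,\frac{d^2{\cal L}}{ds^2}(0)\ \geq\ \int_0^{\tau_1}(2q\cdot\eta'+B)\,d\tau ,
\end{equation}
where
$$B=b\,\Big(D^2\phi[(\Theta,\zeta)]+(\phi_z\zeta)^2-(\phi_\theta\Theta)^2\Big).$$
Here $D^2$ is the Hessian in our coordinates, viewed as a quadratic form.

We claim that, for some constant $C_0$ and all $\Theta,\zeta$,
\begin{equation}
\label{B}
B\ \geq\ -\tfrac12D^2H[\Theta]-C_0E|\Theta|^2 .
\end{equation}
Consider first $z=z_*(\theta)$. Nearby we have $\phi=-\frac12\log b$, and at the point itself $\phi_z=0$. So
$$B=-\tfrac12D^2b[(\Theta,\zeta)]+b(\phi_\theta\Theta)^2\ \geq\ -\tfrac12D^2H[\Theta],$$
because $H-b$ has a local minimum at $(\theta,z_*)$.

In general, the part of $B$ which is quadratic in $\zeta$ equals $b\,f_{zz}(\zeta,\zeta)/f$. For $|z|\leq R$ it is positive definite. Then $\min_\zeta B$ is a quadratic form in $\Theta$ depending smoothly on $(\theta,z)$, and (\ref{B}) follows by comparison with $z=z_*(\theta)$.

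For $|z|\geq R$, the function $\phi$ is the sum of a function of $z$ and a function of $\theta$. So $B$ has no mixed terms. Its $\zeta$-part is non-negative, its $\Theta$-part is bounded, and $E=1$. This proves (\ref{B}).

It remains to choose $q$. The trajectory $\bar\theta$ has no conjugate points on an interval slightly larger than $[0,L_2]$. The Jacobi fields vanishing at the left end of that interval give a symmetric matrix solution on $[0,L_2]$ of the Riccati equation
$$S'(\eta,\eta)+\tfrac12D^2H(\bar\theta)[(\eta,S\eta)]=0\qquad\mbox{for all }\eta .$$
By continuous dependence on parameters, there is also a symmetric solution on $[0,L_2]$ when the right-hand side is replaced by $-2c_0|\eta|^2$, for some $c_0>0$. Denote this solution by $S$, and put
$$C_1=C_0\big(1+(1+\max\|S\|)^2\big),\qquad S_\delta(\tau)=S(\tau)-C_1\Big(\int_0^\tau E\Big)\,{\rm Id},\qquad q=S_\delta\eta .$$
By Step 2, $S_\delta-S\to0$ and $\theta-\bar\theta\to0$ uniformly. In particular, $C_0|\Theta|^2\leq C_1|\eta|^2$ for small $\delta$. Integration by parts gives
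$$\int_0^{\tau_1}2q\cdot\eta'\,d\tau=\int_0^{\tau_1}\big(-S'(\eta,\eta)+C_1E|\eta|^2\big)\,d\tau .$$
Together with (\ref{second}) and (\ref{B}), this yields for small $\delta$
\begin{align*}
\frac1c\,\frac{d^2{\cal L}}{ds^2}(0)
&\geq\int_0^{\tau_1}\Big(-S'(\eta,\eta)-\tfrac12D^2H(\theta)[(\eta,S_\delta\eta)]\Big)d\tau\\
&\geq c_0\int_0^{\tau_1}|\eta|^2d\tau\ \geq\ 0,
\end{align*}
contrary to our assumption.

So, for small $\delta$, no geodesic of $X$ shorter than $L$ has conjugate endpoints. By Step 3 and Klingenberg's lemma, $\inj(X)\geq L$.
\end{proof}


\section{The best constant}

We now combine the two constructions.

\begin{thm}
\label{main}
For every $k\geq1$,
$$\inf\frac{\Fill(\alpha)}{\inj(M)}=\frac1{k+2},$$
where the infimum is taken over all Riemannian manifolds $M$ and all non-zero classes $\alpha\in H_k(M)$.
\end{thm}

For $k\geq2$, the examples are products of $S^k$ with a torus, and the sphere becomes null-homotopic in the neighbourhood considered.

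\bigskip

\begin{proof}
The infimum is at least $1/(k+2)$, by Theorem \ref{lower}. For $k=1$ it is attained by the circle \cite{Gr}, \cite{Ka}.

Let $k\geq2$ and $0<\e<1$. By Lemma \ref{smooth}, there is a Finsler sphere $Y=S^k$ with $\inj(Y)=1$ whose distance is within $\e$ of the pseudometric $d$ of Section \ref{finsler}. Theorem \ref{real} gives a Riemannian metric on $M=S^k\times T$ with $\inj(M)\geq1-\e$, for which the inclusion $j(y)=(y,0)$ satisfies
$$d_M(j(y),j(y'))\leq d(y,y')+2\e .$$
The class $\alpha=j_*[S^k]$ is non-zero. Lemmas \ref{thin} and \ref{extend}, applied to a hemisphere of $S^{k+1}$, give
$$\frac{\Fill(\alpha)}{\inj(M)}\leq\frac1{1-\e}\left(\frac1{k+2}+2\e\right).$$
Let $\e\to0$.
\end{proof}


\section{Applications}

The {\it Vietoris--Rips complex} $\VR_r(M)$ has as simplices the finite subsets of $M$ of diameter less than $r$. Hausmann \cite{Ha} proved that, for a Riemannian manifold $M$ and all scales $s<r$ below a threshold depending on $M$, these complexes have the homotopy type of $M$ and the inclusion $\VR_s(M)\to\VR_r(M)$ is a homotopy equivalence. His threshold involves convexity of small balls. One cannot replace it by a universal multiple of $\inj(M)$.

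To see this, we use the theorem of Lim, M\'emoli and Okutan \cite{LMO}: for a compact metric space $M$, there are homotopy equivalences $\VR_{2\rho}(M)\simeq U_\rho(M)$ which commute, up to homotopy, with the inclusions. In particular, there is a natural map $M\to\VR_r(M)$, defined up to homotopy.

\begin{co}
\label{rips}
For a Riemannian manifold $M$ and $k\geq1$, the natural map $H_k(M)\to H_k(\VR_r(M))$ is injective when $r<2\inj(M)/(k+2)$. The constant $2/(k+2)$ cannot be increased.

Consequently, for every $c>0$ there are a Riemannian manifold $M$ and a scale $r<c\inj(M)$ such that $\VR_s(M)\to\VR_r(M)$ is not a homotopy equivalence for any sufficiently small $s$.
\end{co}

\begin{proof}
The first part restates Theorem \ref{main}. For the second, take $k$ with $2/(k+2)<c$. The class found in Theorem \ref{main} is non-zero at all small scales, and vanishes at some scale $r<c\inj(M)$.
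\end{proof}

Lemmas \ref{thin} and \ref{smooth} also have the following immediate consequence.

\begin{co}
\label{gh}
For every $n\geq2$ and $\e>0$ there are Finsler metrics on $S^n$ and $S^{n+1}$, both with injectivity radius and diameter $1$, at Gromov--Hausdorff distance less than $1/(n+2)+\e$.
\end{co}

Thus, among Finsler manifolds of injectivity radius $1$, no universal degree of closeness forces even the dimensions to agree.


\section{Open questions}

We end with three questions suggested by the examples.

\begin{enumerate}

\item
Is there a constant $c>0$, independent of the dimension, such that $\Fill(M)\geq c\inj(M)$ for every Riemannian manifold $M$?

By Theorem \ref{sphere}, a proof could not extend to Finsler metrics. By Theorem \ref{main}, it could not extend to homology classes of lower dimension.

\item
The dimension of the torus in Theorem \ref{real} comes from Lemma \ref{powers}, and we have no bound for it. What is the infimum in Theorem \ref{main} when both $k$ and $\dim M$ are fixed?

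\item
For a given manifold $M$, find the infimum of $\Fill(M)/\inj(M)$ over all Finsler metrics. It equals $1/(n+2)$ for $S^n$, and it is at least $1/(n+1)$ for any $n$-manifold which is not a homotopy sphere. What is it for complex projective spaces?

\end{enumerate}


\small

\begin{thebibliography}{99}

\bibitem{AF} J. C. \'Alvarez Paiva and E. Fernandes,
{\it Crofton formulas in projective Finsler spaces},
Electron. Res. Announc. Amer. Math. Soc. {\bf 4} (1998), 91-100

\bibitem{BO} R. L. Bishop and B. O'Neill,
{\it Manifolds of negative curvature},
Trans. Amer. Math. Soc. {\bf 145} (1969), 1-49

\bibitem{BBF} A. Braides, G. Buttazzo and I. Fragal\`a,
{\it Riemannian approximation of Finsler metrics},
Asymptot. Anal. {\bf 31} (2002), 147-162

\bibitem{CE} J. Cheeger and D. G. Ebin,
{\sl Comparison Theorems in Riemannian Geometry},
North-Holland, Amsterdam, 1975

\bibitem{CG} M. Cuerno and L. Guijarro,
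{\it Upper and lower bounds on the filling radius},
arXiv:2206.08032

\bibitem{GP} R. E. Greene and P. Petersen,
{\it Little topology, big volume},
Duke Math. J. {\bf 67} (1992), 273-290

\bibitem{Gr} M. Gromov,
{\it Filling Riemannian manifolds},
J. Differential Geom. {\bf 18} (1983), 1-147

\bibitem{Ha} J.-C. Hausmann,
{\it On the Vietoris--Rips complexes and a cohomology theory for metric spaces},
Prospects in Topology, Ann. of Math. Stud. {\bf 138}, Princeton Univ. Press, 1995, 175-188

\bibitem{HR} C. R. Hobby and J. R. Rice,
{\it A moment problem in $L_1$ approximation},
Proc. Amer. Math. Soc. {\bf 16} (1965), 665-670

\bibitem{IK} S. Ivanov and V. Kapovitch,
{\it Manifolds without conjugate points and their fundamental groups},
J. Differential Geom. {\bf 96} (2014), 223-240

\bibitem{Ka} M. Katz,
{\it The filling radius of two-point homogeneous spaces},
J. Differential Geom. {\bf 18} (1983), 505-511

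\bibitem{LMO} S. Lim, F. M\'emoli and O. B. Okutan,
{\it Vietoris--Rips persistent homology, injective metric spaces, and the filling radius},
arXiv:2001.07588

\bibitem{Po} A. V. Pogorelov,
{\sl Hilbert's Fourth Problem},
Winston \& Sons, Washington, 1979

\bibitem{RH} P. J. Rousseeuw and M. Hubert,
{\it Regression depth},
J. Amer. Statist. Assoc. {\bf 94} (1999), 388-402

\bibitem{WXYZ} J. Wang, Z. Xie, G. Yu and B. Zhu,
{\it Filling radius, quantitative $K$-theory and positive scalar curvature},
arXiv:2311.15347

\end{thebibliography}
\end{document}
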